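\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof. }}{\hfill{$\Box$}\bigskip}

\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Growth Dichotomies for Ordered Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Han\v{c}l and Klazar proved that an ideal of edge two-colored ordered complete $3$-uniform
hypergraphs either grows at most polynomially, or has at least $G_n$ members with $n$ vertices for
all $n\ge23$, where $G_n$ counts the compositions of $n$ with parts $1$ and $3$. We give a short
proof that needs neither a classification of unavoidable configurations nor Ramsey's theorem. It
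works for every $n$, every number of colors and every uniformity $k$, with parts $1$ and $k$ in the
compositions, and so it also confirms a conjecture of the same authors. Their other dichotomy,
between eventually constant and at least linear growth, follows by one more lemma.
\end{abstract}

\section{Introduction}

Fix integers $k,l\ge2$ and write $[n]=\{1,2,\dots,n\}$. A \emph{coloring of size $n$}, where
$n\in\mathbb{N}=\{1,2,\dots\}$, is a pair $(n,\chi)$ with $\chi\colon\binom{[n]}{k}\to[l]$. The
$k$-element sets are its \emph{edges}, and $\mathcal{C}_k$ denotes the set of all colorings. For a
nonempty $S\subset[n]$, let $\chi|S$ be the coloring of size $|S|$ that we get by keeping only the
edges inside $S$ and renumbering $S$ in increasing order. We say that $(n,\chi)$ \emph{contains}
$\chi|S$. A set $X\subset\mathcal{C}_k$ is an \emph{ideal} if every coloring contained in a member
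of $X$ is again in $X$. Its \emph{growth function} is $n\mapsto|X_n|$, where $X_n$ consists of the
members of size $n$.

The study of gaps in the growth of hereditary classes goes back to the work of Scheinerman and Zito
\cite{SZ} on graphs. Kaiser and Klazar \cite{KK} found the gap between polynomials and the Fibonacci
numbers for permutations, and Huczynska and Vatter \cite{HV} gave a short proof of it. The same gap
was established for ordered graphs by Balogh, Bollob\'as and Morris \cite{BBM} and by Klazar
\cite{K}; see also Oudrar \cite{O}. For ordered relational structures of any arity, Oudrar and
Pouzet \cite{OP} outlined a proof that the growth is polynomially bounded or at least exponential,
without specifying the base. Han\v{c}l and Klazar \cite{HK} obtained two sharp dichotomies for
hypergraphs. The first one is the constant dichotomy.

\begin{theorem}[\cite{HK}]\label{T-const}
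Let $k,l\ge2$. The growth function of an ideal $X\subset\mathcal{C}_k$ is eventually constant, or it
satisfies $|X_n|\ge n-k+2$ for all $n\in\mathbb{N}$.
\end{theorem}

The second one, the quasi-Fibonacci dichotomy, takes up most of \cite{HK}. Put
$$
    G^k_n=1\ \text{ for }0\le n<k,\qquad G^k_n=G^k_{n-1}+G^k_{n-k}\ \text{ for }n\ge k\,.
$$
Thus $G_n^k$ counts the compositions of $n$ with parts $1$ and $k$. It is nondecreasing in $n$, and
$G_n^k\ge n-k+2$ by induction. We prove the dichotomy in the following form.

\begin{theorem}\label{T-fib}
Let $k,l\ge2$. The growth function of an ideal $X\subset\mathcal{C}_k$ satisfies $|X_n|\le n^c$ for
some $c>0$ and all $n\in\mathbb{N}$, or it satisfies $|X_n|\ge G^k_n$ for all $n\in\mathbb{N}$.
\end{theorem}

\noindent
In \cite{HK} this is proved for $k=3$ and $l=2$, with the lower bound for $n\ge23$, and it is
conjectured there, in Section~6, for all $k$, two colors and large $n$. As noted in \cite{HK},
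neither lower bound can be improved. The colorings in which some pairwise disjoint $k$-element
intervals have color $2$ and all other edges have color $1$ form an ideal with growth function
$G^k_n$. Allowing at most one such interval leaves $n-k+2$ colorings of each size $n\ge k$.

The proof in \cite{HK} finds in every ideal of superpolynomial growth one of several families of
``wealthy'' colorings, by a case analysis of three-dimensional matrices, and estimates each family
separately. We replace both stages with one induction. We pass to an infinite coloring of a set of
real numbers and look at a place where the color of an edge has no limit as some of its vertices
converge. When the number of moving vertices is least possible, fixing any one of them makes the
color converge. The existence of this limit gives the term $G^k_{n-1}$ of the recurrence, and the
nonexistence of the first limit gives the term $G^k_{n-k}$.

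Several ingredients are not new. Our blocks are, for graphs, the homogeneous blocks of \cite{BBM},
and they form a monomorphic decomposition in the sense of Pouzet and Thi\'ery \cite{PT}. An infinite
sequence of distinguishable vertices, together with sets that distinguish them, is also the starting
point in \cite{OP}, where Ramsey's theorem is then applied to it. Telling colorings apart by the
colors of a sequence of overlapping edges is used repeatedly in \cite{HK}. The new step is the
induction in Proposition~\ref{P-count}. No result of these papers is used in our proofs. We rely
only on K\H{o}nig's lemma (an infinite rooted tree with finite levels has an infinite path) and on
the fact that every real sequence has a constant or a strictly monotone subsequence.

Section~2 defines breaks of a coloring and gives the polynomial bound for ideals with boundedly many
breaks. Section~3 treats all other ideals and completes the proof of Theorem~\ref{T-fib}. In
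Section~4 we deduce Theorem~\ref{T-const}, and Section~5 extends Theorem~\ref{T-fib} to relational
structures.

We write $\mathbb{N}_0=\mathbb{N}\cup\{0\}$. An \emph{$s$-set} is a set with $s$ elements, and
$\binom{V}{s}$ is the set of $s$-subsets of $V$. For sets of numbers, $A<B$ means that $a<b$ whenever
$a\in A$ and $b\in B$. We use the notation $\chi|S$ also when $\chi$ colors the $k$-subsets of an
infinite set $V\subset\mathbb{R}$ and $S\subset V$ is finite and nonempty.

\section{Colorings with few breaks}

A number $i\in[n-1]$ is a \emph{break} of the coloring $(n,\chi)$ if
$$
    \chi(A\cup\{i\})\ne\chi(A\cup\{i+1\})
$$
for some $(k-1)$-set $A\subset[n]\setminus\{i,i+1\}$. Cutting $[n]$ between $i$ and $i+1$ for every
break $i$ splits it into intervals, which we call \emph{blocks}.

\begin{lemma}\label{L-blocks}
The color of an edge depends only on the sizes of its intersections with the blocks.
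\end{lemma}

\begin{proof}
If $i$ is not a break then the transposition of $i$ and $i+1$ preserves the colors of all edges.
These transpositions generate all permutations of $[n]$ that map each block to itself.
\end{proof}

\begin{proposition}\label{P-poly}
If every coloring in $X\subset\mathcal{C}_k$ has at most $p$ breaks then $|X_n|\le n^c$ for all
$n\in\mathbb{N}$, where $c=p+(p+1)^k\log_2l$.
\end{proposition}

\begin{proof}
There are at most $n^p$ possible sets of breaks, since each can be listed and padded with the number
$n$ to a $p$-tuple in $[n]^p$. Fix one of them. By Lemma~\ref{L-blocks}, the color of an edge is a
function of the $k$-tuple of blocks in which its vertices lie, and there are at most $(p+1)^k$ such
$k$-tuples. So $|X_n|\le n^p\,l^{(p+1)^k}$, which is at most $n^c$ for $n\ge2$. Finally, $|X_1|\le1$.
\end{proof}

\section{Colorings with many breaks}

In this section we show that an ideal with unboundedly many breaks grows at least as fast as
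$G^k_n$. First we collect infinitely many breaks in one infinite coloring, then we locate a
discontinuity in it, and then we count.

\subsection{Limit colorings}

A \emph{limit coloring} of an ideal $X$ is a pair $(V,\chi)$, where $V$ is an infinite subset of the
real interval $(0,1)$ and $\chi\colon\binom{V}{k}\to[l]$, such that $\chi|S\in X$ for every finite
nonempty $S\subset V$.

\begin{lemma}\label{L-limit}
Let $X$ be an ideal in which the number of breaks is unbounded. Then $X$ has a limit coloring
$(V,\chi)$ with points $x_i,y_i\in V$ and $(k-1)$-sets $A_i\subset V$, $i\in\mathbb{N}$, such that
\begin{equation}\label{E-witness}
    x_1<y_1<x_2<y_2<\cdots,\qquad x_i,y_i\notin A_i,\qquad
    \chi(A_i\cup\{x_i\})\ne\chi(A_i\cup\{y_i\})\,.
\end{equation}
\end{lemma}

\begin{proof}
An \emph{$r$-configuration} is a coloring in $X$ together with triples $(x_i,y_i,A_i)$, $i\in[r]$,
that satisfy (\ref{E-witness}) and cover all its vertices. It has at most $r(k+1)$ vertices, so there
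are finitely many $r$-configurations. There is at least one: in a coloring with $2r$ or more breaks
take every second break as $x_i$, put $y_i=x_i+1$, choose $A_i$ by the definition of a break, and
delete the unused vertices.

Dropping the last triple of an $(r+1)$-configuration, and the vertices that occur only in it, yields
an $r$-configuration. This arranges the configurations, with an added root, in an infinite tree with
finite levels. By K\H{o}nig's lemma there is a sequence of $r$-configurations, $r=1,2,\dots$, each
extending the previous one. We place their vertices in $(0,1)$, at each step keeping the old points
and inserting the new ones in the correct order. The union is a pair $(V,\chi)$ satisfying
(\ref{E-witness}). Every finite subset of $V$ lies in one of the configurations and $X$ is an ideal,
so $(V,\chi)$ is a limit coloring of $X$.
\end{proof}

\subsection{Unstable systems}

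A \emph{side} is a pair $\sigma=(z,+)$ or $\sigma=(z,-)$, where $z\in\mathbb{R}$ is its
\emph{center}. For $\eps>0$ we denote by $U(\sigma,\eps)$ the open interval $(z,z+\eps)$ or
$(z-\eps,z)$, respectively.

Let $(V,\chi)$ be a limit coloring. A \emph{system} $(F;\sigma_1,\dots,\sigma_s)$, where
$0\le s\le k$, consists of a $(k-s)$-set $F\subset V$ and a list of $s$ sides, which need not be
distinct. An $s$-set $B\subset V$ is \emph{$\eps$-near} the list if it can be written as
$B=\{b_1,\dots,b_s\}$ with $b_i\in U(\sigma_i,\eps)$ for all $i$. The system is \emph{unstable} if
for every $\eps>0$ there are $s$-sets $B,B'\subset V\setminus F$, both $\eps$-near the list, with
$$
    \chi(F\cup B)\ne\chi(F\cup B')\,.
$$
The order of the list plays no role in these definitions. In an unstable system we have $s\ge1$, and
every interval $U(\sigma_i,\eps)$ meets $V$.

\begin{lemma}\label{L-unstable}
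The limit coloring of Lemma~\ref{L-limit} has an unstable system.
\end{lemma}

\begin{proof}
Let $a_{i,1}<\dots<a_{i,k-1}$ be the elements of $A_i$. After passing to a subsequence of the
indices $i$, each of the $k-1$ sequences $(a_{i,j})_{i\ge1}$ is constant or strictly monotone. Let
$F$ be the set of values of the constant ones. Each of the other sequences is bounded and strictly
monotone, and so is the sequence $x_1,y_1,x_2,y_2,\dots$. Every such sequence converges to a point
from one side $\sigma$, which means that for every $\eps>0$ it eventually stays in $U(\sigma,\eps)$.
Taking one side for each of these sequences, we get a list of $k-|F|$ sides. For any $\eps>0$ and
large $i$, the sets $B=(A_i\setminus F)\cup\{x_i\}$ and $B'=(A_i\setminus F)\cup\{y_i\}$ are
$\eps$-near this list. By (\ref{E-witness}) they avoid $F$ and $\chi(F\cup B)\ne\chi(F\cup B')$.
\end{proof}

\subsection{The recurrence and the proof of Theorem~\ref{T-fib}}

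\begin{proposition}\label{P-count}
If the number of breaks is unbounded in an ideal $X\subset\mathcal{C}_k$ then $|X_n|\ge G^k_n$ for
all $n\in\mathbb{N}$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{L-limit} and \ref{L-unstable}, $X$ has a limit coloring $(V,\chi)$ with an unstable
system $(F;\sigma_1,\dots,\sigma_s)$. We choose the system so that $s$ is \emph{least possible}, and
extend the list periodically by $\sigma_{i+s}=\sigma_i$. We fix $\eps_0>0$ so small that the
intervals $U(\sigma_i,\eps_0)$ avoid $F$ and those belonging to distinct sides are disjoint.

For $a\in\mathbb{N}_0$ and $0<\eps\le\eps_0$, an \emph{$(a,\eps)$-walk of length $m\in\mathbb{N}_0$}
is a sequence $P=(v_1,\dots,v_m)$ of points of $V$ with the following two properties.
\begin{itemize}
\item[P1.] $v_i\in U(\sigma_{a+i},\eps)$ for every $i$.
\item[P2.] If $i<j$ and $\sigma_{a+i}=\sigma_{a+j}$ then $v_j$ is strictly closer than $v_i$ to the
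center of this side.
\end{itemize}
So a walk visits the sides cyclically and moves towards their centers. Its terms are distinct and
lie outside $F$. Walks can be concatenated:
\begin{itemize}
\item[($*$)] If $P$ is an $(a,\eps)$-walk of length $m$ and $\delta>0$ is small enough, then $P$
followed by any $(a+m,\delta)$-walk is an $(a,\eps)$-walk.
\end{itemize}
Indeed, it suffices that $\delta$ is less than $\eps$ and less than the distance of each term of $P$
from the center of its side. As every $U(\sigma_i,\delta)$ meets $V$, it follows that
$(a,\eps)$-walks of all lengths exist. The \emph{word} of $P$ is
$$
    w(P)=c_1c_2\dots c_{m-s+1},\quad\text{where}\quad c_i=\chi(F\cup\{v_i,\dots,v_{i+s-1}\})\,;
$$
it is empty if $m<s$.

{\bf Step 1: distinct words give distinct colorings. }Fix $a$, $\eps$ and $m\ge s$. By P1 and the
choice of $\eps_0$, the way $v_i$ compares with a given point of $F$, or with a term $v_j$ belonging
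to a different side, is the same for all $(a,\eps)$-walks of length $m$. By P2 this is also true for
two terms belonging to the same side. Hence the rank of each $v_i$ and of each point of $F$ in the
set $S=F\cup\{v_1,\dots,v_m\}$ does not depend on the walk. The word $w(P)$ therefore lists the
colors of a fixed sequence of edges of the coloring $\chi|S\in X_{|F|+m}$.

{\bf Step 2: counting words. }We show by induction on $n\ge|F|$ that, for all $a$ and $\eps$,
\begin{center}
the $(a,\eps)$-walks of length $m=n-|F|$ have at least $G^k_n$ distinct words.
\end{center}
For $n<k$ this holds because a walk exists and $G^k_n=1$. Let $n\ge k$, so that $m\ge s$.

Pick any $v\in V\cap U(\sigma_{a+1},\eps)$. The system
$(F\cup\{v\};\sigma_{a+2},\dots,\sigma_{a+s})$ has only $s-1$ sides and so it is not unstable. Hence
there is a color $\gamma$ such that, for small enough $\delta$, we have
$\chi(F\cup\{v\}\cup B)=\gamma$ for all $(s-1)$-sets $B\subset V\setminus(F\cup\{v\})$ that are
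$\delta$-near $\sigma_{a+2},\dots,\sigma_{a+s}$. (For $s=1$ simply $\gamma=\chi(F\cup\{v\})$.) By
($*$) we may also assume that $v$ followed by any $(a+1,\delta)$-walk $Q$ of length $m-1$ is an
$(a,\eps)$-walk. The word of this walk is $\gamma$ followed by $w(Q)$. By induction we get at least
$G^k_{n-1}$ words that begin with $\gamma$.

On the other hand, $\sigma_{a+1},\dots,\sigma_{a+s}$ is a cyclic shift of $\sigma_1,\dots,\sigma_s$,
so by instability some $s$-set $B$ that is $\eps$-near this list has $\chi(F\cup B)\ne\gamma$.
Sorting the points of $B$ that belong to the same side by decreasing distance from its center, we
arrange $B$ as an $(a,\eps)$-walk $P$ of length $s$. By ($*$), for small enough $\delta'$ we may
follow $P$ by any $(a+s,\delta')$-walk $Q$ of length $m-s$. The word of the resulting walk begins
with $\chi(F\cup B)$ and has the suffix $w(Q)$, whose length does not depend on $Q$. By induction we
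get at least $G^k_{n-s}\ge G^k_{n-k}$ words that do not begin with $\gamma$.

In total there are at least $G^k_{n-1}+G^k_{n-k}=G^k_n$ words, which completes the induction.
Steps~1 and~2 give $|X_n|\ge G^k_n$ for $n\ge k$. For $n<k$ we only need $X_n\ne\emptyset$, and this
holds because $V$ is infinite.
\end{proof}

\begin{proof}(Proof of Theorem~\ref{T-fib}.) If the number of breaks is bounded in $X$, apply
Proposition~\ref{P-poly}. If it is not, apply Proposition~\ref{P-count}.
\end{proof}

\section{Deduction of the constant dichotomy in Theorem~\ref{T-const}}

After Proposition~\ref{P-count}, only ideals with boundedly many blocks remain to be considered. We
distinguish them by whether two blocks of one coloring can both be long. The count that ends the
next proof is the one used for ``rich'' colorings in \cite[Section~2]{HK}.

\begin{lemma}\label{L-two}
Let $m\ge k$. If a coloring $(n,\chi)$ has two blocks $I<J$ with $|I|,|J|\ge m+k$ then it contains
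at least $m-k+2$ colorings of size $m$.
\end{lemma}

\begin{proof}
Let $H=\{\min I,\dots,\max J\}$. Since $\max I$ is a break, there are two edges of different colors
that have the same part $F$ outside $H$, and $s=k-|F|\ge1$. By Lemma~\ref{L-blocks}, all edges
$F\cup B$ with $B\in\binom{I}{s}$ have one color $\gamma$. So $\chi(F\cup B)\ne\gamma$ for some
$B\in\binom{H}{s}$. By the same lemma we may move $B\cap I$ to the end of $I$ and $B\cap J$ to the
beginning of $J$. Then $I\setminus B<B<J\setminus B$ and $|J\setminus B|\ge m$.

Let $v_1<v_2<\cdots$ be the elements of $I\cup B\cup J$, and consider the word with letters
$c_i=\chi(F\cup\{v_i,\dots,v_{i+s-1}\})$. Its first $m$ letters equal $\gamma$, while the letter
given by $B$ differs from $\gamma$ and is followed by at least $m$ letters. Hence the first letter
$c_q\ne\gamma$ has at least $m$ letters on either side. Put $t=m-k+1$ and
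$$
    S_j=F\cup\{v_{q-j},\dots,v_{q-j+t+s-2}\},\qquad j=0,1,\dots,t\,.
$$
Each $S_j$ has $m$ elements. As $F$ lies outside $H$, its position in $S_j$ does not depend on $j$.
So one fixed sequence of $t$ edges has in $\chi|S_j$ the colors $c_{q-j},\dots,c_{q-j+t-1}$. This
sequence begins with exactly $j$ letters $\gamma$, and therefore the $t+1=m-k+2$ colorings
$\chi|S_j$ are distinct.
\end{proof}

\begin{proof}(Proof of Theorem~\ref{T-const}.) Suppose that $|X_m|<m-k+2$ for some $m$. If $m<k$ then
$X_m$ is empty, and so is $X_n$ for all $n\ge m$. Let $m\ge k$. Since $|X_m|<G^k_m$,
Proposition~\ref{P-count} provides a $p$ such that every coloring in $X$ has at most $p+1$ blocks.
By Lemma~\ref{L-two}, at most one of them has $m+k$ or more elements, so at most $d=p(m+k)$ vertices
lie outside a largest block.

Let $n>2d+k$. The interval $M=\{d+1,\dots,n-d\}$ has more than $k$ elements, and in every coloring
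from $X_n$ it lies within one block. For an edge $E$ containing $d+1$ choose $u\in M\setminus E$. By
Lemma~\ref{L-blocks}, every coloring from $X_n$ gives $E$ the same color as
$(E\setminus\{d+1\})\cup\{u\}$. Thus deletion of the vertex $d+1$ is an injection from $X_n$ to
$X_{n-1}$. The nonnegative integers $|X_n|$ are eventually nonincreasing, and hence eventually
constant.
\end{proof}

\section{Concluding remarks}

Because the number of colors in Theorem~\ref{T-fib} is arbitrary, the theorem also supplies the best
possible lower bound in the dichotomy of Oudrar and Pouzet \cite{OP}.

\begin{corollary}
Let $k\ge2$ and let $Y$ be a class of finite linearly ordered structures in a finite relational
signature with all arities at most $k$, closed under isomorphisms and induced substructures. Let
$Y_n$ be the set of its members on $[n]$ with the usual order. Then $|Y_n|$ is bounded by a
polynomial in $n$, or $|Y_n|\ge G^k_n$ for all $n\in\mathbb{N}$.
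\end{corollary}

\begin{proof}
In each member of $Y_n$, color every $k$-set by the isomorphism type of the ordered substructure it
induces. This uses finitely many colors and produces an ideal $X$, together with surjections
$Y_n\to X_n$. For $n\ge k$ they are bijections, because the entries of any tuple of length at most
$k$ lie in some $k$-set. Now apply Theorem~\ref{T-fib}.
\end{proof}

\noindent
The bound is attained by the ideal described after Theorem~\ref{T-fib}, with the edges of color $2$
viewed as a symmetric $k$-ary relation.

For $k=3$ and $l=2$ the longer argument in \cite{HK} yields information beyond the dichotomy, namely
an explicit list of unavoidable colorings with a lower bound for each. Our proof does not produce
such a list, and we have not addressed the other conjecture in \cite[Section~6]{HK}, which concerns
ideals avoiding one family from it.

\end{document}
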